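# A short proof of the structure theorems for the diagonal cone of a symmetric product of a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bastianelli, Kouvidakis, Lopez and Viviani determined the extremal rays of the cone spanned by the $n$-dimensional diagonals of a symmetric product $C_d$. They also proved that this cone is a perfect face of the pseudoeffective cone, along which the latter is locally finitely generated. We give a short proof of both theorems, for every curve of genus $g\ge1$ and in every characteristic. The proof also gives their key inequality with an explicit constant independent of $d$.

## 1. Introduction

Let $C$ be a smooth projective irreducible curve of genus $g\ge1$ over an algebraically closed field, and fix $o\in C$. Fix $1\le n\le d-1$ and put
$$m=d-n,\qquad s=\min\{n,m\},\qquad r=\min\{n,m,g\}.$$
All cycle classes are numerical, with real coefficients.

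On $C_d$, let $x$ be the class of the ample divisor $o+C_{d-1}$, and let $\theta$ be the pull-back of the theta class $\Theta$ of the Jacobian $J$. The *tautological space* $R_n\subseteq N_n=N_n(C_d)$ is spanned by the classes $x^{m-k}\theta^k$. We consider four cones:

- in $N_n$, the effective cone $\mathrm{Eff}_n$ and its closure $\mathrm{Pseff}_n$;
- in $R_n$, the cone ${}^t\mathrm{Eff}_n=\mathrm{Eff}_n\cap R_n$ and its closure ${}^t\mathrm{Pseff}_n$.

Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a partition of $m$, with zero parts allowed. Let $\Delta(\lambda)\in N_n$ be the push-forward of $[C^n]$ under
$$(p_1,\dots,p_n)\longmapsto\sum_i(\lambda_i+1)p_i .$$
The images of these maps are the $n$-dimensional *diagonals*, and the classes $\Delta(\lambda)$ generate the *diagonal cone* $\mathcal D$. For $1\le j\le s$, the *balanced partition* $\lambda^j$ is the partition of $m$ with exactly $j$ nonzero parts, any two of which differ by at most $1$.

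A face of a cone $K$ is *perfect* if its linear span is the common kernel of some linear forms that are nonnegative on $K$. A closed cone is *locally finitely generated* at $v$ if it is generated by finitely many vectors together with a closed subcone not containing $v$.

The two main theorems of [BKLV] are the following.

**Theorem A.** *The cone $\mathcal D$ is a rational polyhedral cone of dimension $r$. It has codimension one in ${}^t\mathrm{Eff}_n$ and in ${}^t\mathrm{Pseff}_n$. For $r\ge2$, its extremal rays are spanned by the $\Delta(\lambda^j)$ with*

- *$j\in\{1,s\}$, if $r=2$;*
- *$j\in\{1,s\}$, or $1<j<s$ and $\lceil \frac m{j-1}\rceil>\lfloor \frac m{j+1}\rfloor+1$, if $r=3$;*
- *$1\le j\le s$, if $r\ge4$.*

*If $r=s$, then $\mathcal D$ is simplicial and every $\Delta(\lambda^j)$ spans an extremal ray.*

**Theorem B.** *Let $K$ be any of the four cones above.*

1. *$\mathcal D$ and all its faces are perfect faces of $K$. In the two tautological cones, $\mathcal D$ is a facet.*
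2. *There is a closed convex cone $Q$ with $Q\cap\mathcal D=\{0\}$ and $K=\mathcal D+(K\cap Q)$. In particular, $\mathrm{Pseff}_n$ and ${}^t\mathrm{Pseff}_n$ are locally finitely generated at every nonzero point of $\mathcal D$.*

### Previous work

Extremality of the diagonal in the tautological cone is due to Kouvidakis [K] for $n=d-1$ and to Pacienza [P] for $n=1$. The only proof of Theorems A and B that I know is the one in [BKLV]. It introduces the class
$$\eta=\frac{dg}{n}x^n-\theta x^{n-1},$$
and shows that $\eta$ vanishes on diagonals. On every other $n$-dimensional subvariety $S$ it shows that $\eta\cdot S\ge c_{n,d}\,x^n\cdot S$, for a recursively defined constant $c_{n,d}$ that is positive when $g\ge2$. The proof of this inequality uses push and pull operators between symmetric products, an induction with three cases, and a multiplicity estimate proved with a calculus of tableaux.

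The proof of Theorem A there uses Collino's presentation of the Chow ring of $C_d$, the classical formula for diagonal classes, Schur concavity, and a determinant inequality checked case by case.

### What is new

We keep the class $\eta$ and the plan of [BKLV], but need none of the tools just listed. There are three simplifications.

1. On $C^d$, the class $\eta$ is a sum of pull-backs of a single curve class on $C^{n+1}$. This reduces the inequality to the case of divisors in one step (§3).
2. The diagonal classes are obtained by multiplying out an identity that comes from the theorem of the cube (§4).
3. The obvious inequality $\sum_i\lambda_i(\lambda_i-q)(\lambda_i-q-1)\ge0$ supplies the supporting hyperplanes needed for Theorem A (§5).

The first of these gives a stronger form of the inequality. For an irreducible subvariety $S\subseteq C_d$, let $l(S)$ be the number of distinct points in a general divisor of $S$. Then $l(S)\ge\dim S$, with equality exactly when $S$ is a diagonal.

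**Theorem C.** *Let $S\subset C_d$ be an irreducible subvariety of dimension $n$. If $S$ is a diagonal, then $\eta\cdot S=0$. In general,*
$$\eta\cdot S\ \ge\ c_n\,\bigl(l(S)-n\bigr)\,x^n\cdot S,\qquad\text{where}\quad c_n=\frac{g(g-1)}{n\left(\binom{n+1}2+g-1\right)}.$$

For $d=n+1$ this is the constant of [BKLV]. The new point is that it works for all $d$ and all $S$.

### Facts used

Apart from basic intersection theory and basic properties of Jacobians, we use three general facts. No result of [BKLV] is used.

**(F1)** (Theorem of the cube [Mu, §§6, 10].) For $N\ge2$, the group $\operatorname{Pic}(C^N)$ is generated by pull-backs under the projections $C^N\to C^2$. On an abelian variety, the doubling map $[2]$ acts as multiplication by $4$ on numerical divisor classes, and hence also on numerical curve classes.

**(F2)** (See [Mi, §6].) The pull-back of $\Theta$ under the sum map $C^d\to J$ is
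$$(d+g-1)\sum_i[p_i=o]-\sum_{i<j}[p_i=p_j].$$

**(F3)** ([FL, Theorem 1.4].) If $h$ is an ample class on a projective variety, then $h^n\cdot v>0$ for every nonzero pseudoeffective $n$-cycle class $v$.

## 2. Notation and an identity on the ordinary product

On $C^N$ define the classes
$$f_i=[p_i=o],\qquad f_I=\prod_{i\in I}f_i,\qquad \Delta_{ij}=[p_i=p_j],\qquad b_{ij}=\Delta_{ij}-f_i-f_j .$$
The diagonal of $C^2$ has self-intersection $2-2g$, so
$$f_i^2=0,\qquad f_ib_{ij}=0,\qquad b_{ij}^2=-2g\,f_if_j. \tag{1}$$
Let $\mu:C^d\to C_d$ be the quotient map. Using (F2), we have
$$\mu^*x=\sum_if_i,\qquad \mu^*x^k=k!\sum_{|I|=k}f_I,\qquad \mu^*(gx-\theta)=\sum_{i<j}b_{ij}. \tag{2}$$

We also need some curves in $C^N$. Let $\delta=\{(p,\dots,p)\}$ be the small diagonal. Let $L_i$ be the curve on which $p_i$ varies, and $L_{ij}$ the curve on which $p_i=p_j$ varies, all other coordinates being $o$. Put
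$$L=\sum_iL_i,\qquad \beta_{ij}=L_{ij}-L_i-L_j .$$
Thus $L_i=\prod_{h\ne i}f_h$ and $\beta_{ij}=b_{ij}\prod_{h\ne i,j}f_h$. The basic identity is
$$\delta=L+\sum_{i<j}\beta_{ij}. \tag{3}$$
It is trivial for $N=1$. For $N\ge2$, both sides push forward to the diagonal under every projection $C^N\to C^2$, so they are equal by (F1). For $N=3$ it is the numerical vanishing of the modified diagonal of Gross and Schoen [GS].

## 3. Proof of Theorem C

On $C^N$ consider the curve class
$$\gamma_N=\delta+(g-1)L=gL+\sum_{i<j}\beta_{ij}.$$

**Lemma 1.** *Let $N\ge2$. Then $\gamma_N\cdot\Delta_{ij}=0$ for all $i<j$. Every other prime divisor $W\subset C^N$ satisfies*
$$\gamma_N\cdot W\ \ge\ \frac{g(g-1)}{\binom N2+g-1}\,L\cdot W\ \ge\ 0 .$$

*Proof.* First, $\gamma_N\cdot\Delta_{ij}=(2-2g)+2(g-1)=0$. Also $L\cdot W\ge0$, because each $L_i$ moves in a family covering $C^N$.

For the remaining inequality we restrict to the diagonals, an idea from [K] that is also used in [BKLV]. By induction, starting from $\gamma_1=g[C]$, the class $\gamma_{N-1}$ is nonnegative on effective divisors. Let $\iota_{ij}:C^{N-1}\to C^N$ be the embedding with image $\{p_i=p_j\}$. It sends $\delta$ to $\delta$ and $L$ to $L+\beta_{ij}$. Hence $\iota_{ij*}\gamma_{N-1}=\gamma_N+(g-1)\beta_{ij}$. Summing, and using $\sum\beta_{ij}=\gamma_N-gL$, we get
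$$\sum_{i<j}\iota_{ij*}\gamma_{N-1}=\Bigl(\tbinom N2+g-1\Bigr)\gamma_N-g(g-1)L .$$
Each $\iota_{ij}^*W$ is effective, so the left side is nonnegative on $W$. ∎

*Proof of Theorem C.* Let $T$ run over the $(n+1)$-element subsets of $\{1,\dots,d\}$, and let $\pi_T:C^d\to C^{n+1}$ be the corresponding projections. Since $\eta=\frac{gm}{n}x^n+(gx-\theta)x^{n-1}$, formulas (1) and (2) give
$$\frac{\mu^*\eta}{(n-1)!}\;=\;gm\sum_{|I|=n}f_I+\sum_{i<j}\ \sum_{\substack{|I|=n-1\\ i,j\notin I}}b_{ij}f_I\;=\;\sum_T\pi_T^*\gamma_{n+1}. \tag{4}$$
The second equality holds because each $n$-element set lies in $m$ of the sets $T$, while the term $b_{ij}f_I$ arises only from $T=I\cup\{i,j\}$.

Choose an irreducible subvariety $Z\subset C^d$ with $\mu(Z)=S$. As $\mu$ is finite, $\mu_*[Z]$ is a positive multiple of $[S]$. So it suffices to prove the assertions for $\mu^*\eta\cdot Z$ and $\mu^*x^n\cdot Z$.

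There are exactly $l=l(S)$ distinct maps among the coordinates $p_i:Z\to C$. Call $T$ *good* if the maps $p_i$ with $i\in T$ are pairwise distinct. The cycle $\pi_{T*}[Z]$ is either zero or a positive multiple of a prime divisor, and that divisor is a diagonal exactly when $T$ is not good. By Lemma 1,
$$\pi_T^*\gamma_{n+1}\cdot Z=0\quad\text{if $T$ is not good},$$
$$\pi_T^*\gamma_{n+1}\cdot Z\ \ge\ nc_n\sum_{I\subset T,\ |I|=n}f_I\cdot Z\quad\text{if $T$ is good}.$$
If $S$ is a diagonal, then $l=n$ and no $T$ is good, so $\eta\cdot S=0$.

In general, for $|I|=n$ the number $f_I\cdot Z\ge0$ is the degree of the projection $Z\to C^I$. If it is positive, the maps $p_i$ with $i\in I$ are distinct, so $I$ lies in at least $l-n$ good sets. Therefore (4) gives
$$\mu^*\eta\cdot Z\ \ge\ n!\,c_n(l-n)\sum_{|I|=n}f_I\cdot Z\;=\;c_n(l-n)\,\mu^*x^n\cdot Z. \qquad\blacksquare$$

We record one more consequence of (1) and (2). They give $x^d=1$ and $(gx-\theta)x^{d-1}=0$, so the effective class $x^m$ satisfies
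$$\eta\cdot x^m=gm/n>0. \tag{5}$$

## 4. The classes of the diagonals

Let $e_k$ be the $k$-th elementary symmetric function. The following formula appears in [BKLV]. We derive it directly from (3), using the standard monomials on $C^d$ as in [T].

**Lemma 2.** *There is a basis $w_0,\dots,w_r$ of $R_n$ such that, for every $\lambda$,*
$$\Delta(\lambda)=\prod_{i}(\lambda_i+1)\cdot\sum_{k=0}^re_k(\lambda)\,w_k .$$

*Proof.* Call a monomial in the $f_i$ and $b_{ij}$ on $C^d$ *standard* if no index occurs twice. Its *weight* is the number of factors $b_{ij}$. A standard monomial of degree $m$ and weight $k$ uses $m+k$ indices, so one exists exactly when $0\le k\le s$. For fixed $k$ these monomials are permuted transitively by the symmetric group. They therefore have the same image under $\mu_*$, which we call $2^kw_k$.

*The formula.* The class $\Delta(\lambda)$ is the image under $\mu_*$ of the product of the small diagonals of the $C^{\lambda_i+1}$. By (3), the $i$-th factor is a sum of $\lambda_i+1$ standard monomials of weight $0$ and $\binom{\lambda_i+1}2$ of weight $1$. Different factors use disjoint indices, and
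$$\prod_i\Bigl(\lambda_i+1+\tbinom{\lambda_i+1}2t\Bigr)=\prod_i(\lambda_i+1)\cdot\sum_ke_k(\lambda)\,(t/2)^k .$$
This proves the formula with the sum running up to $s$. It remains to show that $w_0,\dots,w_r$ form a basis of $R_n$ and that $w_k=0$ for $k>r$.

*Spanning.* On $C^3$ we have $\delta=\Delta_{12}\Delta_{13}$. Expanding this and comparing with (3) gives the relation $b_{ij}b_{ih}=f_ib_{jh}$. Together with (1), it turns every nonstandard monomial into zero or a multiple of a standard monomial of smaller weight.

Hence, for $0\le k\le m$, the class
$$d!\,(gx-\theta)^kx^{m-k}=\mu_*\Bigl(\bigl(\textstyle\sum b_{ij}\bigr)^k\bigl(\sum f_i\bigr)^{m-k}\Bigr)$$
is a combination of the $w_j$ with $j\le\min\{k,s\}$, in which $w_k$ has positive coefficient if $k\le s$. It follows that, for $0\le h\le m$,
$$\operatorname{span}\{x^{m-k}\theta^k:k\le h\}=\operatorname{span}\{w_k:k\le\min(h,s)\}.$$
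Taking $h=m$ shows that every $w_k$ lies in $R_n$. Taking $h=\min\{m,g\}$ and using $\theta^{g+1}=0$ shows that $w_0,\dots,w_r$ span $R_n$.

*Independence.* A standard monomial of degree $m$ and weight $k$ is killed by $f_i$ whenever it uses the index $i$, and it leaves only $n-k$ indices unused. So
$$x^{n-j}\theta^j\cdot w_k=0\qquad\text{for } j<k. \tag{6}$$
For the same reason,
$$x^{n-k}\cdot w_k=2^{-k}(n-k)!\;\mu_*(b_{12}b_{34}\cdots b_{2k-1,2k}\,f_{2k+1}\cdots f_d).$$
Embed $C$ in $J$ using $o$. By (F1), the sum map $C^2\to J$ pushes $b_{12}$ forward to $[2]_*[C]-2[C]=2[C]$. Writing $\sigma_k:C^k\to J$ for the sum map, we obtain
$$x^{n-k}\theta^k\cdot w_k=(n-k)!\;\Theta^k\cdot\sigma_{k*}[C^k].$$
This is positive for $k\le r$, since $\sigma_k$ is generically finite onto its image when $k\le g$.

Thus the matrix $(x^{n-j}\theta^j\cdot w_k)_{0\le j,k\le r}$ is triangular and invertible. So $w_0,\dots,w_r$ form a basis of $R_n$, and the forms $x^{n-j}\theta^j$ with $j\le r$ have no common nonzero kernel vector in $R_n$. By (6), $w_k=0$ for $k>r$. ∎

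## 5. Proof of Theorem A

The cone $\mathcal D$ is rational polyhedral, being generated by finitely many integral classes. Since $e_0(\lambda)=1$ and $e_1(\lambda)=m$, Lemma 2 identifies $\mathcal D$ with the cone over the polytope
$$\Pi=\operatorname{conv}\{E(\lambda)\}\subset\mathbb R^{r-1},\qquad E(\lambda)=(e_2(\lambda),\dots,e_r(\lambda)).$$

**Dimension.** We have $e_k(\lambda^j)\ne0$ exactly when $k\le j$. So $E(\lambda^1),\dots,E(\lambda^r)$ are affinely independent, and $\dim\mathcal D=r$. Since $\eta$ vanishes on $\mathcal D$, (5) shows that $\mathcal D$ and the effective class $x^m$ together span $R_n$. Hence both tautological cones have dimension $r+1$. This settles the case $r=1$, so assume $r\ge2$.

**Every vertex comes from a balanced partition.** This is the classical smoothing argument; compare [BKLV, §3] and [ABDR, §5]. Suppose that $\lambda$ has parts $u,v$ with $v\ge1$ and $u\ge v+2$. With $u+v$ and the other parts fixed, $E(\lambda)$ is an affine function of the product $uv$. This function is injective, because $e_2=uv+\text{const}$. Replacing $(u,v)$ by $(u+v,0)$ lowers the product, and replacing it by $(u-1,v+1)$ raises it. So $E(\lambda)$ lies strictly between two points of $\Pi$ and is not a vertex.

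**The points $E(\lambda^1)$ and $E(\lambda^s)$ are vertices.** The minimum and maximum of $e_2$ on $\Pi$ are attained at vertices, hence at balanced partitions. The minimum is $0$, attained only at $\lambda^1$. If $j<s$, then $\lambda^j$ has a part $\ge2$ and a zero part, and splitting the former raises $e_2$. So a maximizing vertex must be $E(\lambda^s)$. This settles the case $r=2$, so assume $r\ge3$.

**A family of faces.** Put $P_k=\sum_i\lambda_i^k$. Newton's identities give
$$2e_2=m^2-P_2,\qquad 6e_3=m^3-3mP_2+2P_3,$$
$$24e_4=m^4-6m^2P_2+3P_2^2+8mP_3-6P_4 .$$
For each integer $q\ge1$, it follows that
$$\sum_i\lambda_i(\lambda_i-q)(\lambda_i-q-1)$$
is an affine function of $(e_2,e_3)$. Every summand is nonnegative, and the sum vanishes exactly when all nonzero parts equal $q$ or $q+1$. That is, it vanishes exactly at the $\lambda^j$ with $j$ in the integer interval
$$A_q=\{\,1\le j\le s:\ qj\le m\le(q+1)j\,\}.$$
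Hence $\operatorname{conv}\{E(\lambda^j):j\in A_q\}$ is a face of $\Pi$. A point of this face is a vertex of $\Pi$ if and only if it is a vertex of the face. Every $j\in\{1,\dots,s\}$ lies in some $A_q$: take $q=\lfloor m/j\rfloor$.

For $j\in A_q$, the partition $\lambda^j$ has $m-qj$ parts equal to $q+1$ and $(q+1)j-m$ parts equal to $q$. So on $A_q$ each $P_k(\lambda^j)$ is an affine function of $j$, and $P_2$ has slope $-q(q+1)\ne0$. By Newton's identities, on $A_q$:

- $e_2$ is affine and strictly increasing in $j$;
- $e_3$ is affine in $j$;
- $e_4$ is a strictly convex quadratic in $j$.

**The case $r\ge4$.** The points $E(\lambda^j)$ with $j\in A_q$ project to distinct points of a parabola in the $(e_2,e_4)$-plane. So they are all vertices.

**The case $r=3$.** The points $E(\lambda^j)$ with $j\in A_q$ lie in order on a line. So for $1<j<s$, the point $E(\lambda^j)$ fails to be a vertex exactly when some $A_q$ contains both $j-1$ and $j+1$. This means that some integer $q\ge1$ satisfies $q\le\frac m{j+1}$ and $\frac m{j-1}\le q+1$. As $j+1\le m$, it is equivalent to $\lceil\frac m{j-1}\rceil\le\lfloor\frac m{j+1}\rfloor+1$.

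Finally, if $r=s$, then $\Pi$ is the convex hull of the affinely independent points $E(\lambda^1),\dots,E(\lambda^r)$. So it is a simplex with these vertices. ∎

## 6. Proof of Theorem B

Put $c=c_n$ if $g\ge2$, and $c=m/n$ if $g=1$. In both cases $c>0$. Let
$$Q=\{v\in\mathrm{Pseff}_n:\ \eta\cdot v\ge c\,x^n\cdot v\},$$
a closed convex cone. By (F3) and compactness, we can scale a norm on $N_n$ so that
$$\eta\cdot v\ge\|v\|\qquad\text{for all } v\in Q. \tag{7}$$
Since $\eta$ vanishes on $\mathcal D$, we have $Q\cap\mathcal D=\{0\}$.

**Part 2.** All four cones contain $\mathcal D$, so we need only show that
$$K\subseteq\mathcal D+(K\cap Q). \tag{8}$$

First let $K=\mathrm{Eff}_n$. If $g\ge2$, Theorem C says that the class of each irreducible subvariety lies in $\mathcal D$ or in $Q$, which gives (8).

If $g=1$, then $C_d$ is a projective bundle over a curve, so $\dim N_n=2$. By (5), a diagonal class $\Delta$ and $x^m$ form a basis, and $(\eta-cx^n)\cdot x^m=0$. An effective class $v=a\Delta+a'x^m$ has $a'\ge0$, because $\eta\cdot v\ge0$ by Theorem C. If $a\ge0$, this expression is the required decomposition. If $a<0$, then $(\eta-cx^n)\cdot v=-ac\,x^n\cdot\Delta>0$, so $v\in Q$.

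Since $\mathcal D\subset R_n$, inclusion (8) for $\mathrm{Eff}_n$ implies (8) for ${}^t\mathrm{Eff}_n$.

Inclusion (8) also passes to closures. Suppose $y_i+z_i\to v$ with $y_i\in\mathcal D$ and $z_i\in K\cap Q$. By (7), $\|z_i\|\le\eta\cdot(y_i+z_i)$, which is bounded. Along a subsequence, $z_i\to z\in\overline K\cap Q$ and $y_i\to v-z\in\mathcal D$. This proves part 2.

**Part 1.** By (7) and (8), $\eta$ is nonnegative on $K$ and vanishes there exactly on $\mathcal D$. So $\mathcal D$ is a face of $K$, and hence so is every face $F$ of $\mathcal D$.

As $\mathcal D$ is polyhedral, the span of $F$ is the common kernel of finitely many linear forms $u_i$ that are nonnegative on $\mathcal D$. For large $M$, the forms $u_i+M\eta$ are nonnegative on $\mathcal D$ and, by (7), on $K\cap Q$. By (8) they are nonnegative on $K$. These forms together with $\eta$ have the span of $F$ as their common kernel, so $F$ is a perfect face of $K$.

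In the tautological cones, $\mathcal D$ has codimension one by Theorem A, so it is a facet. ∎

## 7. Remarks

**The constant is asymptotically sharp.** Take $S=S'+o$, where $S'\subseteq C_{d-1}$ is an $n$-dimensional diagonal, or $S'=C_n$ if $d=n+1$. Then $l(S)=n+1$. Since $\gamma_{n+1}\cdot f_i=g$, formula (4) gives $\eta\cdot S=\frac gn\,x^n\cdot S$. So no constant larger than $g/n$ is possible in Theorem C, and $c_n\sim g/n$ as $g\to\infty$ with $n$ fixed.

**Two further results of [BKLV] follow at once for $g\ge2$.** By Theorem C, an effective cycle whose class lies in $\mathcal D$ is supported on diagonals. Also, substituting $\gamma_{n+1}=\delta+(g-1)L$ in (4) shows that $\eta-\frac{(g-1)m}{n}x^n$ is effective. Since powers of an ample class are big [FL], the nef class $\eta$ is big.

## References

[ABDR] J. Acevedo, G. Blekherman, S. Debus, C. Riener, *The wonderful geometry of the Vandermonde map*, arXiv:2303.09512.

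[BKLV] F. Bastianelli, A. Kouvidakis, A. F. Lopez, F. Viviani, *Effective cycles on the symmetric product of a curve, I: the diagonal cone* (with an appendix by B. Moonen), Trans. Amer. Math. Soc. 372 (2019), 8709–8758; arXiv:1711.07722.

[FL] M. Fulger, B. Lehmann, *Positive cones of dual cycle classes*, Algebraic Geometry 4 (2017), 1–28; arXiv:1408.5154.

[GS] B. Gross, C. Schoen, *The modified diagonal cycle on the triple product of a pointed curve*, Ann. Inst. Fourier 45 (1995), 649–679.

[K] A. Kouvidakis, *Divisors on symmetric products of curves*, Trans. Amer. Math. Soc. 337 (1993), 117–128.

[Mi] J. S. Milne, *Jacobian varieties*, in: Arithmetic Geometry (G. Cornell and J. Silverman, eds.), Springer, 1986, 167–212.

[Mu] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.

[P] G. Pacienza, *On the nef cone of symmetric products of a generic curve*, Amer. J. Math. 125 (2003), 1117–1135.

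[T] M. Tavakol, *Tautological classes on the moduli space of hyperelliptic curves with rational tails*, arXiv:1406.7403.
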